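# Exact placement of state- and time-dependent contraction rates in non-linear control and observer design

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which state- and time-dependent convergence rates can be imposed on a non-linear system in controllability form. For static gain schedules the answer is a set of interlacing inequalities between the rates. These are necessary, they are sufficient up to any tolerance, and they give exact placement when they are strict and the rates are distinct. They also show how many time derivatives of a scheduling variable a design needs.

A finite-dimensional dynamic controller removes these restrictions. It places any bounded generalized Jacobian exactly, in a uniformly bounded metric. The Jacobian may depend on the full state and discontinuously on time, and neither its derivatives nor its future values are used. The design also covers triangular plants that cannot be brought into controllability form.

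Dual results are derived for observers, and the dynamic design is carried over to discrete time.

## 1 Introduction

Contraction theory [1] measures convergence by the eigenvalues of the symmetric part of a generalized Jacobian, the contraction rates. Lohmiller and Slotine [2] proposed to treat these rates as design variables. For a system in controllability form

$$x^{(n)}=f(x,\dots,x^{(n-1)},t)+G(x,\dots,x^{(n-1)},t)\,u \tag{1}$$

with $x\in\mathbb R^N$, they impose a cascade $\dot z_k=\int\Lambda_k(z_k,t)\,dz_k+z_{k+1}$. They also give complex, dual and discrete versions. Each rate matrix $\Lambda_k$ depends on a single transformed coordinate, must be integrable in that coordinate, and is differentiated up to $n-1$ times by the controller. Which of these restrictions belong to the problem itself was left open.

Control contraction metrics [3] dispense with integrability, but only bound the largest rate from above. Gain scheduling by matrix inequalities likewise gives bounds, either for parameter-dependent pole regions [4] or with filtered parameters in place of derivatives [5]. Non-linear eigenvalues are assigned in [6], provided a Sylvester partial differential equation can be solved.

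For linear time-varying (LTV) systems, the classical canonical form [7] needs derivatives of the coefficients. The theory of global Lyapunov reducibility [8, 9, 11] assigns the closed loop up to a bounded transformation, and [10] treats Hessenberg systems. There the coefficients and the target are given on the whole time axis. They are not known in advance when they depend on the state being controlled.

This paper gives two results which, to our knowledge, are new.

* **Static designs.** Theorem 1 gives a normal form for all of them. Theorem 2 gives a necessary and sufficient condition on the rates.
* **Dynamic designs.** Theorem 3 places every bounded generalized Jacobian, using present values only.

The following example shows the difference between the two cases.

**Example 1.1.** Take the angle-of-attack dynamics of [2], which is (1) with $n=2$ and $N=1$. After cancelling $f$ we are free to choose $\ddot e$, where $e$ is the tracking error. Suppose both rates should equal a signal $\lambda$ with $|\lambda|\le a$, scheduled on the angle, its derivative and the Mach number. Choose $\kappa>a$ and set

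$$\dot\ell=(\kappa+\ell)(\lambda-\ell),\quad \ell(0)=0,\qquad c=1+\ell/\kappa,$$

$$\ddot e=(\lambda+\ell)\dot e+(\dot\ell-\lambda\ell-c^2)e .$$

Then $|\ell|\le a$ at all times. The coordinates $z_1=ce$ and $z_2=\dot e-\ell e$ obey

$$\dot z_1=\lambda z_1+cz_2,\qquad \dot z_2=-cz_1+\lambda z_2 .$$

Hence $|z(t)|=|z(0)|\exp\int_0^t\lambda$ exactly, although $\lambda$ is never differentiated. By Theorem 2, a gain and a metric that are static functions of the three scheduling variables can do this only if $\lambda$ depends on the angle alone. □

Section 2 fixes the notation. Sections 3 and 4 treat static and dynamic controllers, Section 5 treats observers, and Section 6 treats discrete time. Section 7 concludes.

## 2 First-order contraction theory

Consider $\dot e=A_c(t)e$ in $\mathbb R^d$ and an invertible change of coordinates $z=\Theta e$, with metric $\Theta^T\Theta$. Then $\dot z=Fz$, where the generalized Jacobian $F$ is defined by

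$$\dot\Theta+\Theta A_c=F\Theta . \tag{2}$$

The *contraction rates* $\lambda_1\ge\dots\ge\lambda_d$ are the eigenvalues of $\operatorname{sym}F=(F+F^T)/2$. Since $\frac{d}{dt}|z|^2=2z^T(\operatorname{sym}F)z$, we have, as in [1],

$$e^{\int_{t_0}^t\lambda_d}\,|z(t_0)|\le|z(t)|\le e^{\int_{t_0}^t\lambda_1}\,|z(t_0)| . \tag{3}$$

With the dual metric $W=(\Theta^T\Theta)^{-1}$ of [3], equation (2) gives

$$R:=\tfrac12\big(A_cW+WA_c^T-\dot W\big)=\Theta^{-1}(\operatorname{sym}F)\,\Theta^{-T}. \tag{4}$$

The rates are the roots of $\det(R-\lambda W)$, so they depend on $\Theta$ only through the metric. Moreover $\lambda_dW\le R\le\lambda_1W$.

We use Cauchy's interlacing theorem [13]. If a symmetric $d\times d$ matrix has eigenvalues $\lambda_j$ and a leading $s\times s$ submatrix has eigenvalues $\mu_j$, both in decreasing order, then $\lambda_j\ge\mu_j\ge\lambda_{j+d-s}$.

Matrices are partitioned into $n\times n$ blocks $F_{kl}$, and $F_{[k]}$ denotes the leading $k\times k$ blocks. We call $F$ *Hessenberg* if $F_{kl}=0$ for $l>k+1$.

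## 3 Continuous-time static controllers

Consider (1) with state $X=(x_1,\dots,x_n)$, where $x_k=x^{(k-1)}$, and let $d=nN$. Assume that $G$ has a continuous right inverse $G^+$. For a desired trajectory $x_d(t)$ and $e=X-X_d$, the controller

$$u=G^+\big(x_d^{(n)}-f+Ke\big)\qquad\text{gives}\qquad \dot e=(A+BK)e . \tag{5}$$

Here $A_{k,k+1}=I$, all other blocks of $A$ vanish, and $B=(0,\dots,0,I)^T$.

The same linear equation is the virtual dynamics of any feedback $x^{(n)}=h(X,t)+v(t)$, with $K=\partial h/\partial X$. It is also the linearization of any smooth static tracking controller along the desired trajectory. The necessary conditions below therefore apply to those controllers too.

The gain is scheduled on scalar signals $\rho_\nu$, each measured together with its first $r_\nu$ derivatives. Let $p$ collect all these values and, optionally, the time $t$. Scheduling on the state means that the components of $x$ are among the signals, with $r_\nu=n-1$. The signals are unrestricted, so every value of $p$ and of the next derivatives $\rho_\nu^{(r_\nu+1)}$ can occur.

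Let $\pi_ip$ be $p$ with the $i$ highest derivatives of each signal deleted. A signal with $r_\nu<i$ is deleted entirely, and $t$ is always kept. A function has **depth** $i$ if it depends on $\pi_ip$ only. The time derivative of a smooth function of depth $i\ge1$ has depth $i-1$.

A **static design** is a pair of smooth functions $K(p)$ and $\Theta(p)$ with $\Theta$ invertible. A smooth matrix $F(p)$ is **graded** if

* it is Hessenberg with invertible blocks $F_{k,k+1}$, and
* its block row $k$ has depth $n-k$, for each $k$.

We show that the graded matrices are exactly what static designs can achieve.

*Synthesis.* Let $F$ be graded. In the manner of [7], define the block rows of $\Theta$ by $\theta_1=(I,0,\dots,0)$ and

$$\theta_{k+1}=F_{k,k+1}^{-1}\Big(\dot\theta_k+\theta_kA-\sum_{l\le k}F_{kl}\theta_l\Big),\qquad k<n. \tag{6}$$

By induction, $\theta_k$ has depth $n-k+1$ and vanishes beyond block $k$, and $\Theta_{k+1,k+1}=F_{k,k+1}^{-1}\Theta_{kk}$. Hence $\Theta$ is invertible, and

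$$K=\Theta_{nn}^{-1}\Big(\sum_lF_{nl}\theta_l-\dot\theta_n-\theta_nA\Big) \tag{7}$$

is a function of $p$. Since $\theta_kB=0$ for $k<n$, equations (6) and (7) are the block rows of (2).

*Converse.* Take any static design whose rates are bounded above by a constant $\bar\lambda$, so that $R\le\bar\lambda W$. A lower bound is treated in the same way. We claim that $W_{[k]}$ has depth $n-k+1$, and argue downwards from $k=n$. The case $k=n$ corresponds to the Killing condition of [3].

Put $i=n-k$. Both $W_{[k]}$ and $(A_cW)_{[k]}$ have depth $i$. This is clear for $k=n$. For $k<n$ both are submatrices of $W_{[k+1]}$, which has depth $i$ by induction. So (4) gives

$$R_{[k]}=(\text{terms of depth }i)-\frac12\sum_{\nu:\,r_\nu\ge i}\frac{\partial W_{[k]}}{\partial\rho_\nu^{(r_\nu-i)}}\;\rho_\nu^{(r_\nu-i+1)} .$$

The factors $\rho_\nu^{(r_\nu-i+1)}$ take all real values while $\pi_ip$ stays fixed. Since $R_{[k]}\le\bar\lambda W_{[k]}$, their symmetric coefficient matrices must vanish. Thus $W_{[k]}$ has depth $i+1$, which proves the claim.

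Let $W=VV^T$ be the Cholesky factorization, with $V$ lower triangular. Replace $\Theta$ by $V^{-1}$, which has the same metric. As $V_{[k]}$ is the Cholesky factor of $W_{[k]}$, both $V_{[k]}$ and $\theta_k$ have depth $n-k+1$.

For $k<n$, block row $k$ of $F$ is $(\dot\theta_k+\theta_kA)V$. It vanishes beyond block $k+1$ and involves $V$ only through $V_{[k+1]}$, so it has depth $n-k$. The block $F_{k,k+1}=\Theta_{kk}V_{k+1,k+1}$ is invertible. The last row is a function of $p$, because $\Theta$ has depth 1. Hence $F$ is graded.

*Convergence.* Return to the design (6), (7). Suppose that $F$ does not depend explicitly on $t$ and that $\lambda_1\le0$. Suppose also that $X_d$ and the entries of $p$ other than $t$ and the state are bounded.

By (3), $z$ is bounded along any solution. Block row $k$ of $\Theta^{-1}$ has depth $n-k+1$, so it involves the state only through $x_1,\dots,x_{k-1}$. From $e=\Theta^{-1}z$ we find successively that $x_1,x_2,\dots,x_n$ are bounded. The solution therefore exists for all time, and $\Theta^{\pm1}$ is bounded along it. We have proved:

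**Theorem 1.** *Consider the plant (1) with the controller (5).*

1. *Every graded matrix $F(p)$ is the generalized Jacobian of the static design (6), (7).*
2. *Every static design whose rates are bounded above, or bounded below, has a graded generalized Jacobian for a suitable factor $\Theta$ of its metric.*
3. *Under the convergence assumptions above, every solution of the design in 1 satisfies $|e(t)|\le\Gamma|e(0)|\exp\int_0^t\lambda_1$. The constant $\Gamma$ depends only on $F$, on the assumed bounds and on a bound for $|e(0)|$.*

The real cascade of [2] is the case of a block bidiagonal $F$ with diagonal $\Lambda_k(z_k,t)$. Theorem 1 lets $\Lambda_k$ depend freely on $x_1,\dots,x_k$, allows all lower couplings, and needs no integrability.

We now ask which smooth functions $\lambda_1(p)\ge\dots\ge\lambda_d(p)$ occur as rates. Define the envelopes

$$\underline\lambda^i_j(\xi)=\liminf_{\pi_ip\to\xi}\lambda_j(p),\qquad \overline\lambda^i_j(\xi)=\limsup_{\pi_ip\to\xi}\lambda_j(p),$$

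where points with $\pi_ip=\xi$ are included. They are lower and upper semicontinuous, respectively. They equal $\lambda_j$ for $i=0$. As $i$ increases, the lower envelope can only fall and the upper one can only rise. The condition to be proved is

$$\underline\lambda^i_j\ \ge\ \overline\lambda^i_{j+iN}\qquad(1\le i\le n-1,\ \ 1\le j\le d-iN). \tag{8}$$

For uniformly continuous rates it says simply that

$$\lambda_j(p)\ge\lambda_{j+iN}(p')\quad\text{whenever $p$ and $p'$ differ only in their $i$ highest derivatives.}$$

*Necessity.* If $F$ is graded, then $(\operatorname{sym}F)_{[n-i]}$ has depth $i$. Its eigenvalues $\mu_j$ are continuous functions of $\pi_ip$, and interlacing gives $\lambda_j\ge\mu_j\ge\lambda_{j+iN}$. Passing to the envelopes gives (8).

*Sufficiency.* Assume that $\lambda_1>\dots>\lambda_d$ and that (8) is strict everywhere. We first build a triangular array of interlacing functions, a Gelfand–Tsetlin pattern. Put $i(s)=\lfloor(d-s)/N\rfloor$. For $s=1,\dots,d-1$ in turn, we choose smooth functions $\mu^s_1,\dots,\mu^s_s$ of depth $i(s)$ with

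$$\overline\lambda^{i(s)}_{j+d-s}<\mu^s_j<\underline\lambda^{i(s)}_j,\qquad\quad \mu^{s-1}_j<\mu^s_j<\mu^{s-1}_{j-1}. \tag{9}$$

Undefined terms are omitted. Each lower bound in (9) lies strictly below each upper bound:

* $\overline\lambda^{i(s)}_{j+d-s}<\underline\lambda^{i(s)}_j$. For $i(s)\ge1$ this follows from (8) and $d-s\ge i(s)N$. For $i(s)=0$ it holds because the rates are distinct.
* $\mu^{s-1}_j<\underline\lambda^{i(s-1)}_j\le\underline\lambda^{i(s)}_j$.
* $\overline\lambda^{i(s)}_{j+d-s}\le\overline\lambda^{i(s-1)}_{j+d-s}<\mu^{s-1}_{j-1}$.
* $\mu^{s-1}_j<\mu^{s-2}_{j-1}<\mu^{s-1}_{j-1}$.

All these bounds have depth $i(s)$. The lower ones are upper semicontinuous and the upper ones are lower semicontinuous. So a constant fits between them locally, and a partition of unity gives $\mu^s_j$. Finally put $\mu^d_j=\lambda_j$. By (9) for $s=d-1$, the last two rows interlace strictly as well.

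Next we construct symmetric $s\times s$ matrices $S^s=U\operatorname{diag}(\mu^s)U^T$ of depth $i(s)$, with $U$ smooth and orthogonal. Start from $S^1=\mu^1_1$. Writing $\mu=\mu^s$ and $\mu'=\mu^{s+1}$, we use the classical bordering construction [12, 13]:

$$S^{s+1}=\begin{pmatrix}S^s&Ub\\ b^TU^T&\sum_l\mu'_l-\sum_l\mu_l\end{pmatrix},\qquad b_j=\Bigg(-\frac{\prod_l(\mu_j-\mu'_l)}{\prod_{l\ne j}(\mu_j-\mu_l)}\Bigg)^{1/2}.$$

The numerator has $j$ negative factors and the denominator has $j-1$. Hence $b_j$ is positive and smooth.

The characteristic polynomial of $S^{s+1}$ agrees with $\prod_l(\lambda-\mu'_l)$ in its two leading coefficients and at the $s$ points $\mu_j$. The two polynomials are therefore equal. The eigenvector for $\mu'_l$ is $\big(U(\mu'_l-\operatorname{diag}\mu)^{-1}b,\ 1\big)$. It is smooth, and normalizing it gives the next $U$.

The final matrix $S=S^d$ has eigenvalues $\lambda_j$, and $S_{[k]}=S^{kN}$ has depth $n-k$. The Hessenberg matrix with

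$$F_{kk}=S_{kk},\quad F_{k,k+1}=I,\quad F_{k+1,k}=2S_{k+1,k}-I,\quad F_{kl}=2S_{kl}\ \ (l<k-1)$$

is graded and has $\operatorname{sym}F=S$. By Theorem 1 it can be placed.

If (8) holds but is not strict, or some rates coincide, apply this construction to $\lambda_j-j\varepsilon$. Conversely, if some design has rates within $\varepsilon$ of the $\lambda_j$, then (8) holds up to $2\varepsilon$. We obtain:

**Theorem 2.** *Let $\lambda_1(p)\ge\dots\ge\lambda_d(p)$ be smooth, and bounded above or bounded below.*

1. *Static designs can place these rates to within every uniform tolerance $\varepsilon>0$ if and only if (8) holds. In particular, (8) is necessary for exact placement.*
2. *If the rates are everywhere distinct and (8) is everywhere strict, a static design places them exactly.*

**Example 3.1.** Let the rates depend on one signal $\rho$, of which $r$ derivatives are measured. Then (8) is automatic for $i\le r$, and it reduces to

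$$\inf_\rho\lambda_j\ \ge\ \sup_\rho\lambda_{j+(r+1)N}\qquad\text{for all }j\le d-(r+1)N .$$

So the $n-1$ derivatives used in [2] are all needed for a non-constant rate of full multiplicity. None is needed when $N=1$ and the rates are separated by constants.

For instance, let $n=2$ and $\lambda_1(\rho)>\mu>\lambda_2(\rho)$ with $\mu$ constant. The construction gives

$$\ddot e=(\lambda_1+\lambda_2)\dot e+\Big(2\sqrt{(\lambda_1-\mu)(\mu-\lambda_2)}-1-\mu(\lambda_1+\lambda_2-\mu)\Big)e .$$

In the coordinates $z=(e,\dot e-\mu e)$ the rates are exactly $\lambda_1$ and $\lambda_2$, however fast $\rho$ varies. □

**Example 3.2.** Let $n=2$, $N=1$ and $p=(x,\dot x)$, and ask for a double rate $\lambda(x)\le0$. By Theorem 1, the possible Jacobians are $F=\begin{pmatrix}\lambda&b\\-b&\lambda\end{pmatrix}$ with $b(x)\ne0$. The row $\theta_1$ is constant and can be scaled to $(1,0)$. With $\beta=b'/b$, equations (6) and (7) give

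$$K=\big(-b^2-\lambda^2+(\lambda'-\beta\lambda)\dot x,\ \ 2\lambda+\beta\dot x\big).$$

The choice $b=1$ places any such $\lambda(x)$. But $K$ is a gradient only if $\beta'=0$ and $\lambda'=-\beta\lambda$, that is, only if $\lambda$ is an exponential. So (5) places the double rate $-2-\sin x$, while no feedback $\ddot x=h(x,\dot x)+v(t)$ does so for all $v$ in a metric depending on $(x,\dot x)$. □

## 4 Continuous-time dynamic controllers

We now let the metric be a state of the controller, and enlarge the plant class to

$$\dot x_k=f_k(x_1,\dots,x_{k+1},t)\quad(k<n),\qquad \dot x_n=f_n(X,t)+G(X,t)u . \tag{10}$$

Here $n\ge2$, $x_k\in\mathbb R^{N_k}$, $d=\sum N_k$, and $G$ again has a continuous right inverse. The time dependence need only be measurable. We assume:

* $(f_1,\dots,f_{n-1})$ is $C^1$ in $X$, with Jacobian of norm at most $a$.
* There are constant matrices $P_k$ with $\|P_k\|\le1$, and $\gamma>0$, such that $\operatorname{sym}\big(\frac{\partial f_k}{\partial x_{k+1}}P_k\big)\ge\gamma I$.

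The form (1) is included, with $P_k=I$. So is $\dot x_1=\sin x_1+(2+\operatorname{sgn}\sin t)x_2$, $\dot x_2=u$, in which $\dot x_1$ is not even continuous.

Let $X_d(t)$ be absolutely continuous and solve the first $n-1$ equations of (10). Apply $u=G^+(\dot x_{d,n}-f_n+Ke)$. Then $\dot e=(A(t)+BK)e$, where the last block row of $A$ is zero and the others are $\int_0^1\frac{\partial f_k}{\partial X}(X_d+\sigma e,t)\,d\sigma$. The matrix $A(t)$ is known at time $t$, and

$$A\ \text{is Hessenberg},\qquad\|A\|\le a,\qquad\operatorname{sym}(A_{k,k+1}P_k)\ge\gamma I . \tag{11}$$

Only (11) is used below. Let $F(t)$ be the desired generalized Jacobian, any measurable signal with $\|F\|\le a$.

We solve (2) with $\Theta=QH$. A block lower triangular factor $H$ realizes the symmetric part of $F$, and is kept bounded by backstepping [14] on its rows. An orthogonal factor $Q$ realizes the skew part, through an equation familiar from continuous QR methods [15].

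*The controller.* Its states are $Q$ and matrices $E_k\in\mathbb R^{N_k\times d}$, $k<n$, that vanish beyond block $k$. They start at $Q=I$ and $E_k=0$. Put $E_n=0$, and let $I_k$ be block row $k$ of the identity. With gains $\kappa_k$ to be fixed below, the block rows of $H$ are

$$h_1=I_1+E_1,\qquad h_{k+1}=I_{k+1}+E_{k+1}-\kappa_kP_kE_k .$$

Let $J$ be the matrix whose only non-zero blocks are

$$J_{k,k+1}=J_k:=H_{kk}A_{k,k+1}H_{k+1,k+1}^{-1}.$$

Put $S=Q^T(\operatorname{sym}F)Q$. Let $T$ be block lower triangular with $T_{kk}=S_{kk}$ and $T_{kl}=2S_{kl}$ for $l<k$. Define

$$\tilde F=T+J-J^T,\qquad D=\tilde FH-HA .$$

Then $\operatorname{sym}\tilde F=S$. By the choice of $J_k$, block row $D_k$ vanishes beyond block $k$. We may therefore set, with $\kappa_0=0$,

$$\begin{aligned}\dot E_k&=D_k+\kappa_{k-1}P_{k-1}\dot E_{k-1}\qquad(k<n),\\ K&=D_n+\kappa_{n-1}P_{n-1}\dot E_{n-1},\\ \dot Q&=\tfrac12(F-F^T)\,Q-\tfrac12Q\,(\tilde F-\tilde F^T).\end{aligned}\tag{12}$$

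These equations are explicit when evaluated in order of increasing $k$.

*Exactness.* The first line of (12) says that $\dot h_k=D_k$ for $k<n$, and the second that $\dot h_n+K=D_n$. Since $HB=B$, together they give

$$\dot H+H(A+BK)=\tilde FH .$$

The third line keeps $Q$ orthogonal, because both of its coefficient matrices are skew. Hence $(\operatorname{sym}F)Q=Q\operatorname{sym}\tilde F$, and so $\dot Q=FQ-Q\tilde F$. It follows that

$$\dot\Theta+\Theta(A+BK)=(\dot Q+Q\tilde F)H=F\Theta .$$

*Boundedness.* Put $\varepsilon=\gamma/(8a)\le1/8$. Consider the region in which every Frobenius norm satisfies $\|E_k\|_F\le\varepsilon$. There $\|H_{kk}-I\|\le\varepsilon$, so

$$\|J_k-A_{k,k+1}\|\le\frac{2a\varepsilon}{1-\varepsilon}\le\frac\gamma2 .$$

Consequently $\operatorname{sym}(J_kP_k)\ge\frac\gamma2I$ and $\|J_k\|\le2a$, and every block of $\tilde F$ has norm at most $4a$. Inserting $h_{k+1}$ into $D_k$ gives

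$$\dot E_k=-\kappa_kJ_kP_kE_k+\Delta_k,$$

$$\Delta_k=J_k(I_{k+1}+E_{k+1})+\sum_{l\le k}\tilde F_{kl}h_l-h_kA+\kappa_{k-1}P_{k-1}\dot E_{k-1}.$$

By induction on $k$, we have $\|\Delta_k\|_F\le\delta_k$ and $\|\dot E_k\|_F\le2a\kappa_k\varepsilon+\delta_k$ in this region. The constant $\delta_k>0$ depends only on $a$, $\gamma$, the dimensions and $\kappa_1,\dots,\kappa_{k-1}$. In particular it does not depend on $\kappa_k$, so we can choose in turn

$$\kappa_k=\frac{4\delta_k}{\gamma\varepsilon}.$$

Then

$$\frac12\frac d{dt}\|E_k\|_F^2\le-\frac{\gamma\kappa_k}2\|E_k\|_F^2+\delta_k\|E_k\|_F ,$$

which is non-positive for $\|E_k\|_F\ge\varepsilon/2$. Thus $\|E_k\|_F\le\varepsilon/2$ for as long as the state is in the region, and so the region is never left.

The triangular matrix $H$ is then bounded, and its diagonal blocks are within $\varepsilon$ of the identity. Hence $H^{-1}$ is bounded, and by (12) so is $K$.

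The argument holds along each solution separately, so it does not matter how $A(t)$ and $F(t)$ are generated. Since $|z|$ grows at most like $e^{at}$, no solution escapes in finite time. This proves:

**Theorem 3.** *For given $a$, $\gamma$ and dimensions there are gains $\kappa_k$ and a constant $\Gamma$ with the following property. For all measurable signals $A(t)$ satisfying (11) and $F(t)$ with $\|F\|\le a$, the controller (12) satisfies (2) and*

$$\|\Theta\|,\ \|\Theta^{-1}\|,\ \|K\|\le\Gamma .$$

*It uses only the present values of $A$ and $F$. In particular, for the plant (10), $F$ may be any bounded function of the full state and of time. Along every closed-loop solution $z=\Theta e$ obeys $\dot z=Fz$ exactly, and*

$$\Gamma^{-2}e^{\int_{t_0}^t\lambda_d}\,|e(t_0)|\le|e(t)|\le\Gamma^2e^{\int_{t_0}^t\lambda_1}\,|e(t_0)| .$$

Solutions exist under the usual Carathéodory conditions on the plant and on $F$.

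Since the whole matrix $F$ is placed, real rates, complex rates and their couplings are covered at once. Any $C^1$ error dynamics $\dot z=g(z,t)$ with $g(0,t)=0$ and $\|\partial g/\partial z\|\le a$ can also be imposed, by taking $F=\int_0^1\frac{\partial g}{\partial z}(\sigma z,t)\,d\sigma$. This includes the error dynamics of the cascades of [2] with bounded rates. The overshoot $\Gamma^2$ does not depend on the initial state, on the desired trajectory, or on how fast the rates vary.

The uniform bounds also give robustness. An additive disturbance $\eta$ in $\dot e$ leaves the bounds on $\Theta$ intact and gives $\dot z=Fz+\Theta\eta$. If $\lambda_1\le-c<0$, then

$$|e(t)|\le\Gamma^2\big(e^{-ct}|e(0)|+\sup|\eta|/c\big).$$

Example 1.1 is (12) for $n=2$ and $\operatorname{sym}F=\lambda I$, with $\ell=\kappa E_{11}$. The factor $Q$ does not affect the gain in that case.

## 5 Continuous-time observers

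Consider the plant and observer

$$\dot X=A(t)X+\varphi(y,t),\qquad y=CX=x_1,$$

$$\dot{\hat X}=A(t)\hat X+\varphi(y,t)+L(C\hat X-y). \tag{13}$$

The matrix $A(t)$ is known and may depend on $y$ and on known inputs. It is Hessenberg, with $\|A\|\le a$ and $\operatorname{sym}(P_kA_{k,k+1})\ge\gamma I$ for constant $P_k$ of norm at most 1. The observability form of [2] with measured position is the case of the constant shift matrix $A$ of Section 3. The error $e=\hat X-X$ obeys $\dot e=(A+LC)e$.

Let $\Pi$ be the orthogonal matrix that reverses the blocks with alternating signs, $(\Pi\xi)_k=(-1)^{n-k}\xi_{n+1-k}$. Put $A^*=-\Pi A^T\Pi^T$. Then $\Pi C^T=B$, and $A^*$ is Hessenberg with $A^*_{k,k+1}=A_{n-k,n-k+1}^T$. So $A^*$ satisfies (11) with the matrices $P_{n-k}^T$. For the shift matrix, $A^*=A$.

Suppose that $K$ and $\Theta^*$ place $-F^T$ for the pair $(A^*,B)$. Set

$$L=-\Pi^TK^T,\qquad Y=\Theta^*\Pi,\qquad\Theta=Y^{-T}. \tag{14}$$

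Multiplying (2) for the dual pair by $\Pi$ on the right gives $\dot Y=-F^TY+Y(A+LC)^T$. Therefore

$$\dot\Theta=-\Theta\dot Y^T\Theta=F\Theta-\Theta(A+LC).$$

Every step is reversible. The rates of $-F^T$ are $-\lambda_{d+1-j}$, and condition (8) is invariant under this substitution. Hence Theorems 2 and 3 yield:

**Theorem 4.** *Consider the observer (13).*

1. *Let $F(t)$ be measurable with $\|F\|\le a$. The gain (14), with $K$ and $\Theta^*$ generated by (12) for $A^*$ and $-F^T$, makes $z=\Theta e$ obey $\dot z=Fz$ exactly. The bounds of Theorem 3 hold, with $L$ in place of $K$. The matrix $F$ may depend on the measurement, on the full estimate and on time.*
2. *If $A$ is the shift matrix, Theorem 2 holds unchanged for static designs $L(p)$, $\Theta(p)$.*

In [2], the desired characteristic equation has to be matched by injection terms $e_j(\hat y,t)-e_j(y,t)$. Part 1 needs no such matching.

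**Example 5.1.** Consider the Van der Pol oscillator $\dot x_1=x_2+y-y^3/3$, $\dot x_2=-y$, with $y=x_1$. Let $\lambda(\hat x_1,\hat x_2,y,t)$ be a desired double rate with $|\lambda|\le a<\kappa$. The dual of Example 1.1 is

$$\dot m=(\kappa-m)(\lambda-m),\quad m(0)=0,\qquad c=1-m/\kappa,$$

$$L=\big(\lambda+m,\ \ -\dot m-\lambda m-c^2\big)^T .$$

Then $|m|\le a$. The coordinates $z_1=e_1$ and $z_2=(e_2+me_1)/c$ obey $\dot z_1=\lambda z_1+cz_2$ and $\dot z_2=-cz_1+\lambda z_2$. The estimation error converges globally at exactly the rate $\lambda$, which may be scheduled on the estimate of the unmeasured state. □

## 6 Discrete-time controllers and observers

Let $i$ now denote the time index. For the discrete controllability form of [2], cancelling the non-linearity gives $e^{i+1}=(A+BK^i)e^i$, with the shift matrix $A$. For the observability form with measured position, output injection gives $e^{i+1}=(A+L^iC)e^i$.

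We seek $\Theta^i$ such that $z^i=\Theta^ie^i$ obeys $z^{i+1}=F^iz^i$. The matrix $F^i$ becomes known only at step $i$, and $\|F^i\|,\|(F^i)^{-1}\|\le a$.

For the observer, let $c_1^i,\dots,c_n^i$ be the block columns of $\Theta^i$, starting from $\Theta^0=I$. Set

$$c_k^{i+1}=F^ic_{k+1}^i\qquad(k<n), \tag{15}$$

and let $c_n^{i+1}$ be an orthonormal basis of the orthogonal complement of these columns. We claim that, for all $i$, $k$ and $\xi\in\mathbb R^N$,

$$\|c^i_k\|\le a^{n-k},\qquad\operatorname{dist}\big(c^i_k\xi,\ \operatorname{span}(c^i_1,\dots,c^i_{k-1})\big)\ge a^{k-n}|\xi| .$$

This holds for $i=0$. For $k<n$, it passes from $(i,k+1)$ to $(i+1,k)$, because $F^i$ changes distances by a factor of at most $a$. The columns (15) therefore have full rank, and the claim holds for $k=n$ by construction.

Block Gram–Schmidt now writes $\Theta^i$ as an orthogonal matrix times a bounded block triangular matrix. The diagonal blocks of the latter have inverses of norm at most $a^{n-1}$. Hence $(\Theta^i)^{\pm1}$ is uniformly bounded. With $L^i=(\Theta^{i+1})^{-1}F^ic_1^i$, comparing block columns gives $\Theta^{i+1}(A+L^iC)=F^i\Theta^i$.

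For the controller, run the same recursion with $(F^i)^{-T}$ in place of $F^i$. Let $V^i$ have block rows $v_k^i=(c_k^i)^T$, so that $v_k^{i+1}F^i=v_{k+1}^i$ for $k<n$. With $K^i=v_n^{i+1}F^i(V^i)^{-1}$ we get $(A+BK^i)V^i=V^{i+1}F^i$. Taking $\Theta^i=(V^i)^{-1}$ completes the proof of:

**Theorem 5.** *Every sequence $F^i$ with $\|F^i\|,\|(F^i)^{-1}\|\le a$ can be placed exactly as the discrete tracking or estimation error dynamics. The gains and $(\Theta^i)^{\pm1}$ are bounded in terms of $a$ and $n$. Step $i$ uses only $F^0,\dots,F^i$.*

The discrete controller of [2] evaluates its rates up to $n-1$ steps ahead. Theorem 5 needs no preview, so $F^i$ may depend on the full state and on signals that cannot be predicted.

## 7 Concluding Remarks

For static schedules in controllability or observability form, the rates that can be placed to any accuracy are exactly those satisfying (8). With a dynamic metric, every bounded generalized Jacobian can be placed exactly, from present values alone and with a uniform overshoot. For bounded rates, the restrictions of [2] on state dependence, integrability and differentiability thus come from the form of the controller and not from the plant.

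The results have the following limits.

* When the gain is scheduled on the actual state, the guarantee concerns the distance to the desired trajectory, for every such trajectory. Contraction between two arbitrary closed-loop solutions is not claimed.
* If (8) holds with equality somewhere, or two rates coincide, exact static placement is decided only by the normal form of Theorem 1.
* The gains $\kappa_k$ are conservative and grow quickly with $n$.
* Plants in which $G$ loses rank, such as the pendulum of [2], are not covered.
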